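# What a bipartite tour costs beyond two assignments: the Euclidean length in two dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Why look beyond the factor 2?

A courier who alternates between depots and customers on a closed route solves a bipartite traveling salesman problem (TSP). Such a route is at least twice as long as the best assignment of depots to customers. We ask how much longer it is when the locations are random.

Draw $N$ red points $r_i$ and $N$ blue points $b_i$ independently and uniformly in $D=[0,1]^2$. Weight each edge of $\mathcal K_{N,N}$ by its Euclidean length, which is the case $p=1$ of the cost $|r-b|^p$. Let $M$, $F$ and $T$ be the optimal costs of the assignment, the 2-factor and the tour. A 2-factor splits into two assignments with no common edge, so
$$2M\le F\le T .$$
An overline, or $\mathbb E$ in longer formulas, denotes the average over the disorder.

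Ajtai, Komlós and Tusnády [2] proved that $\overline M$ has order $\sqrt{N\log N}$. The central two-dimensional result of Di Gioacchino's thesis [1], obtained with Capelli, Caracciolo and Malatesta [3], is a scaling argument for $\overline T/\overline M\to2$. Ambrosio, Goldman and Trevisan [4] proved this for $p=2$ on general domains, and higher dimensions are treated in [5,6]. Recently Armegioiu, Goldman, Grotto and Trevisan [7] found the leading constant of the assignment on the torus for every finite $p\ge1$.

For $p=1$, the construction of [1,3] orders the optimal assignment along a monopartite tour, and gives
$$0\le T-2M\le C\sqrt N .$$
We know of no improvement of the order on either side. The numerical fits of [3] point to a smaller gap: the fitted coefficient of $\sqrt{N/\log N}$ is $1.32(1)$ for $\overline T$ and $1.17(2)$ for $2\overline M$. We prove that this is the correct scale.

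**Theorem.** *There is a constant $C$ such that, for all large $N$,*
$$\frac{1}{(\log\log N)^{C}}\sqrt{\frac N{\log N}}\;\le\;\overline F-2\overline M\;\le\;\overline T-2\overline M\;\le\;C(\log\log N)^{8}\sqrt{\frac N{\log N}} .$$
*In particular, both $\overline T/\overline M$ and $\overline F/\overline M$ equal $2+(\log N)^{-1+o(1)}$.*

The reason behind the exponent is simple. About $k\asymp\log N$ length scales contribute to the assignment, whose cost is of order $\sqrt{Nk}$. One more scale should therefore cost $\sqrt{N/k}$. We show that it does, and that turning two assignments into a tour costs about as much as one more scale.

The paper proceeds as follows.

- Sec. 2 compares the points with white noise and states the estimates we need.
- Sec. 3 builds a short tour.
- Sec. 4 proves the lower bound for the 2-factor.
- Sec. 5 discusses what remains open.

The longer computations are in the appendices.

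## 2. From points to scales

### 2.1 The dual problem

Let $\mathcal L$ be the set of 1-Lipschitz functions on $\mathbb R^2$. For a signed measure $\sigma$ of zero mass, put $\|\sigma\|=\sup_{f\in\mathcal L}\langle\sigma,f\rangle$. Kantorovich duality gives $M=\|\nu\|$, where
$$\nu=\sum_i(\delta_{b_i}-\delta_{r_i}),\qquad \xi=\nu/\sqrt{2N}.$$

Let $\mathcal D_k$ be the dyadic subsquares of $D$ of side $2^{-k}$, called squares of *level* $k$. Let $P_k$ be the operator that averages over them. For a white noise $W$ define
$$W_k=(P_k-P_0)W,\qquad g(k)=\mathbb E\|W_k\| .$$
We use three elementary facts.

- Removing an independent centered part of the noise cannot increase its mean norm. In particular, $g$ is nondecreasing.
- On a square of level $j$, the field $W_{j+h}-W_j$ is a rescaled copy of $W_h$. The rescaling preserves Lipschitz constants and the pairing per unit area.
- The mean $L^1$ norms of $W_k$ and $P_k\xi$ are at most $C2^k$.

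Throughout, $N$ is large, $L=\log N$ and $\lambda=\log L$. Let $H$ be the least multiple of 4 with $2^H\ge L^{40}$, so that $H\asymp\lambda$. Let $K$ be the largest integer with $N4^{-K}\ge4^H$. All levels below are at most $2L$.

A number is *moderate* if it is bounded by a fixed power of $\lambda$. We write $x\preceq y$ if $x-y$ is at most a moderate number divided by $L$. Maximizers are chosen measurably, and replaced by almost maximizers when necessary.

For $f\in\mathcal L$, let $S_jf(x)$ be the average of $f$ over the square $Q_x$ of side $2^{1-j}$ centered at $x$. Then $S_jf\in\mathcal L$, $|S_jf-f|\le C2^{-j}$, and $\nabla S_jf$ is $C2^j$-Lipschitz. The level-$j$ square containing $x$ occupies one quarter of $Q_x$.

**Lemma 1.** *We have $\mathbb E\|W_j-W_i\|\le C\sqrt{j-i}$. For each $k\le K$ there is a coupling with $\mathbb E\|P_k\xi-W_k\|\le1/L$. Consequently $g(k)\preceq\mathbb E\|\xi\|$.*

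### 2.2 Slack, and what it is worth

Let $m_Q=m_Q(f)$ be the average of $\nabla f$ over $Q$. The *slack* of $f$ at level $k$ is
$$s_k(f)=\sum_{Q\in\mathcal D_k}|Q|\,\psi(m_Q),\qquad \psi(m)=(1-|m|)^{3/4}.$$
Since $\psi$ is concave, $s_k(f)$ is concave in $f$ and nonincreasing in $k$.

The exponent $3/4$ is geometric. Around a slope $m$ with $1-|m|=\delta$, the unit disc contains a $\delta\times\sqrt\delta$ rectangle, and $\psi(m)$ is the square root of its area. This is an order-of-magnitude counterpart of the Monge–Ampère flow of [7], although we use no result from that work.

In the next two lemmas, $f\in\mathcal L$ is random and may depend on all the noise.

**Lemma 2 (slack controls the fine scales).** *Let $K-k_0\ge H$ be moderate. There is a deterministic $k\in[k_0-C\lambda^2,k_0]$ such that*
$$\mathbb E\langle\xi-P_k\xi,f\rangle\preceq C(K-k)^2\,\mathbb E\,s_{k+H}(f).$$

**Lemma 3 (finer scales can exploit slack).** *For $k\le K$ and moderate $h\ge8H$,*
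$$\mathbb E\big[\langle W_k,f\rangle+c\sqrt h\,s_{k+H}(f)\big]\preceq g(k+h).$$

**Proposition 4 (the price of a scale).** *Let $L/2\le k\le L$.*

1. *For moderate $h\ge H$, we have $g(k+h)-g(k)\le Ch/\sqrt L$.*
2. *For $h_0=\lceil C_0\lambda^4\rceil$, with $C_0$ a large constant, we have $g(k+h_0)-g(k)\ge c/\sqrt L$.*

Lemmas 1 and 3 are proved in Appendix A, Lemma 2 in Appendix B, and Proposition 4 in Appendix C.

## 3. Traveling along strips

### 3.1 A connected network is enough

Let $\Gamma$ be a finite directed multigraph with straight edges in the plane. Write $|\Gamma|$ for its length and $\partial\Gamma=\sum_{\text{edges}}(\delta_{\rm head}-\delta_{\rm tail})$. The following is a form of cycle patching [8].

**Lemma 5.** *If $\Gamma$ is connected as an undirected graph and its vertices include the $2N$ points, then*
$$T\le|\Gamma|+\|2\nu-\partial\Gamma\| .$$

*Proof.* The measure $2\nu-\partial\Gamma$ has integer atoms. Its norm is therefore the length of a matching of its negative atoms to its positive ones. Adding these edges gives a connected graph with boundary $2\nu$.

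Decompose this graph into closed walks and $2N$ walks from red to blue, with two leaving each red point and two ending at each blue point. By connectivity, the closed walks can be spliced into the others. Viewed as red-blue edges, the $2N$ walks form disjoint cycles, possibly of length two.

If there are several cycles, connectivity gives two walks in different cycles that share a vertex. Exchanging their final parts merges the two cycles at no cost. Repeat until one cycle remains, then straighten the walks. ∎

### 3.2 Choosing the strips

Fix $\lceil L^3\rceil$ equally spaced unit vectors. A *shape* is a pair $(e,\ell)$, where $e$ is one of these vectors and $\ell\in[1,L]$ is a power of 2. We adapt Few's strip method [9], letting the dual problem choose the shape.

**Lemma 6.**
$$\frac{\overline T}{2\sqrt{2N}}\preceq\mathbb E\sup_{f\in\mathcal L}\big[\langle\xi,f\rangle+C\lambda\,s_K(f)\big].$$

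*Proof.* Multiply lengths by $\sqrt N$, so that each $Q\in\mathcal D_K$ has side $R\asymp2^H$. For each shape, fix a grid of cells with side $\ell$ along $e$ and side $1/\ell$ across.

Call $Q$ *good* if every cell of every grid contains at most $n_0=\lceil C\lambda\rceil$ points of $Q$. Binomial tails and a union bound show that $Q$ is bad with probability at most $R^{-6}$.

Include each $\partial Q$ in $\Gamma$ as a closed circuit. In a bad square, join each point to a corner by two opposite edges. By Cauchy–Schwarz, this has mean cost $O(1)$ per square.

In a good square, choose a shape. For each row of cells meeting $Q$, take its central axis, extended by one cell beyond $Q$ at both ends. Draw $3n_0$ paths along this axis in direction $e$.

Distribute the points of the row among the paths, so that two points on the same path have cell indices differing by at least 3. To visit a point in cell $i$, a path leaves the axis at the start of cell $i-1$ and returns at the end of cell $i+1$. The extra length is at most $\ell^{-3}$. Finally, join the start of each path to $\partial Q$ by two opposite edges of length $O(\ell)$.

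Let $\Gamma_Q$ be this part of the network, and let $f\in\mathcal L$. An axis from $x$ to $y$ contributes $|y-x|-f(y)+f(x)$. This is at most $2/\ell$ plus $\ell$ times the integral of $1-\partial_ef$ over its row. There are $O(\ell R)$ rows, all within distance $O(\ell)$ of $Q$, and $O(n_0R^2)$ points. Hence
$$|\Gamma_Q|-\langle\partial\Gamma_Q,f\rangle\le C\lambda|Q|\big[\ell(1-e\cdot m_Q)+\ell^{-3}+L^{-1}\big].\tag{1}$$

For $|w|\le L$ put
$$\Omega(w,m)=|w|-w\cdot m+\tfrac13(1+|w|)^{-3}.$$
This is convex in $w$ and affine in $m$. For each $w$ there is a shape for which the bracket in (1) is at most $C(\Omega(w,m_Q)+1/L)$, for all $f$. Indeed, if $|w|\ge1$, take $e$ closest to $w/|w|$ and $\ell\in(|w|/2,|w|]$. Otherwise take $\ell=1$.

Apply Lemma 5 and minimize over the vectors $(w_Q)$. The minimax theorem lets us exchange this minimum with the supremum over $f$. Taking $w$ along $m$ with $|w|=\min\{(1-|m|)^{-1/4},L\}$ gives
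$$\min_w\Omega(w,m)\le2\psi(m)+L^{-3}.$$
Returning to the original units proves the lemma. ∎

### 3.3 The upper bound

Let $f$ be the maximizer in Lemma 6, and apply Lemma 2 with $k_0=K-H$. Then $K-k\le C\lambda^2$ and $s_K(f)\le s_{k+H}(f)$. By Lemmas 1 and 3, for some $h\le C\lambda^8$,
$$\frac{\overline T}{2\sqrt{2N}}\preceq\mathbb E\big[\langle W_k,f\rangle+C\lambda^4s_{k+H}(f)\big]\preceq g(k+h).$$
Lemma 1 also gives $g(k)\preceq\overline M/\sqrt{2N}$. Proposition 4(1) now yields
$$\overline T-2\overline M\le C\lambda^8\sqrt{N/L}.$$

## 4. Pairs that are too close to part

Two copies of an assignment can use a very short edge twice, while a 2-factor cannot. Local configurations are also used by Frieze and Pegden [10] to separate Euclidean constants. Here the configuration is a single pair, whose shape must follow the dual solution.

### 4.1 A smooth potential with enough slack

Let $f$ maximize $\langle\xi,\cdot\rangle$, with $f(0)=0$. Apply Lemma 2 with $k_0=K-h_0$, and put
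$$A=C(K-k)^2,\qquad s^*=\mathbb E\,s_{k+H}(f).$$
Then $A$ is moderate, and
$$g(K)\preceq\mathbb E\|\xi\|\preceq\mathbb E\langle P_k\xi,f\rangle+As^*\preceq g(k)+As^*.\tag{2}$$
Proposition 4(2) therefore gives
$$s^*\ge\frac c{A\sqrt L}.\tag{3}$$

Define $\varphi=S_{k+H}\,\mathbb E[f\mid P_k\nu]$. Since $\mathbb E[\xi\mid P_k\nu]=P_k\xi$, we have
$$\mathbb E\langle P_k\xi,f\rangle\preceq\mathbb E\langle P_k\xi,\varphi\rangle=\mathbb E\langle\xi,\varphi\rangle .$$
Combining this with (2) and (3) gives the first inequality below. The second follows from concavity and nonnegativity of $\psi$:
$$\mathbb E\big[M-\langle\nu,\varphi\rangle\big]\le C\sqrt N\,As^*,\qquad \mathbb E\int_D\psi(\nabla\varphi)\ge s^*/4.\tag{4}$$

### 4.2 Dipoles

Again multiply lengths, and $\varphi$, by $\sqrt N$. The *reduced length* of an edge is
$$|b-r|-\varphi(b)+\varphi(r)\ge0 .$$

Let $\mathcal F$ record which square $q\in\mathcal D_{k+2H}$ contains each point. It determines $\varphi$. Given $\mathcal F$, the points are independent and uniform in their squares.

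Put $m_q=m_q(\varphi)$ and $\delta_q=1-|m_q|$. Call $q$ *active* if $\delta_q\ge L^{-2}$ and $q$ contains between $|q|/2$ and $2|q|$ points of each color. By (3), (4) and binomial tails,
$$\Sigma:=\sum_{q\text{ active}}|q|\,\delta_q^{3/4}\qquad\text{satisfies}\qquad\overline\Sigma\ge cNs^*.\tag{5}$$

In an active square, let $e$ be the direction of $m_q$ (arbitrary if $m_q=0$), and let $\ell=\delta_q^{-1/4}\in[1,\sqrt L]$. Use the area-preserving coordinates
$$v=v_1\ell e+v_2\ell^{-1}e^\perp .$$
Set $\beta=C_1A$, with $C_1$ a large constant, and $\varepsilon=\beta^{-24}$. A red-blue pair $r,b\in q$ is a *dipole* if $v=b-r$ satisfies $\varepsilon\le v_1\le2\varepsilon$ and $|v_2|\le\varepsilon$.

Add a penalty $\tau_q=\varepsilon\delta_q^{3/4}$ to the cost of each dipole edge. Let $\mu'$ be the optimal assignment for the penalized costs; it is almost surely unique. Let $\Pi$ be the total penalty of all dipoles, and $\Pi'$ that of the dipoles used by $\mu'$.

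The two assignments in a 2-factor use each dipole at most once in total. Each has penalized cost at least that of $\mu'$, which is at least $M+\Pi'$. Thus
$$F-2M\ge2\Pi'-\Pi.\tag{6}$$

Let $\Lambda_q$ be the mean, given $\mathcal F$, of the total reduced length of the edges of $\mu'$ with an endpoint in $q$. Appendix D proves the following estimate.

**Lemma 7.** *Condition on $\mathcal F$ and on a specified red-blue pair in an active square $q$ being a dipole. The probability that $\mu'$ does not use this pair is at most*
$$\frac14+\frac{C\Lambda_q}{\beta\,|q|\,\delta_q^{3/4}} .$$

### 4.3 The lower bound

The conditional mean number of dipoles in an active square has order $\varepsilon^2|q|$. By (6) and Lemma 7,
$$\overline F-2\overline M\ge c\varepsilon^3\,\overline\Sigma-\frac{C\varepsilon^3}{\beta}\,\mathbb E\sum_q\Lambda_q .$$
The length of $\mu'$ is at most $M+\Pi$, and $\overline\Pi\le C\varepsilon^3\overline\Sigma$. So (4) and (5) give
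$$\mathbb E\sum_q\Lambda_q\le2\,\mathbb E\big[M+\Pi-\langle\nu,\varphi\rangle\big]\le CA\,\overline\Sigma .$$
For large $C_1$, the gap is therefore at least $c\varepsilon^3Ns^*$. In the original units, (3) gives
$$\overline F-2\overline M\ge c\,\varepsilon^3A^{-1}\sqrt{N/L}.$$
Since $A$ and $1/\varepsilon$ are moderate, the theorem follows. ∎

## 5. Conclusions

### 5.1 What has been shown

For the Euclidean length, the bipartite tour and the 2-factor both exceed twice the assignment, on average, by $\sqrt N(\log N)^{-1/2+o(1)}$. This improves the $O(\sqrt N)$ estimate of [1,3] by a power of $\log N$, and shows that the new power is optimal.

### 5.2 Where to go next

- The powers of $\log\log N$ come from the buffers we leave between groups of scales. We expect the gap divided by $\sqrt{N/\log N}$ to converge, but we have not proved this.
- The lower bound comes from the ban on repeated edges. The additional price of connectivity, $\overline T-\overline F$, is bounded here only from above.

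## Appendix A. Gaussian estimates

### A.1 Proof of Lemma 1

The norm $\|\cdot\|$ is bounded by the Hilbert norm of $H^{-1}(D)$. By Poincaré's inequality, an $L^2$-normalized Haar function on a square of side $\rho$ has $H^{-1}$ norm at most $C\rho$. The squared norms therefore sum to at most $C$ on each level.

It follows that a combination of Haar functions from $t$ levels, whose coefficients have second-moment matrix at most $\gamma^2I$, has mean norm at most $C\gamma\sqrt t$. Taking $\gamma=1$ proves the first claim.

For the coupling, first make the number of points of each color Poisson with mean $N$. This adds or removes $O(\sqrt N)$ uniform points on average. It changes $(P_k-P_0)\xi$ by an error with $\gamma\le CN^{-1/4}$.

The charges of the level-$k$ squares are now independent differences of Poisson variables with mean $n\ge4^H$. Each difference can be represented as $B_\tau$, where $B$ is a Brownian motion and $\tau$ is a sum of a Poisson$(2n)$ number of unit exit times. Then
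$$\mathbb E(B_\tau-B_{2n})^2=\mathbb E|\tau-2n|\le C\sqrt n .$$
The errors are independent and centered, so replacing the charges by Gaussians gives $\gamma\le Cn^{-1/4}$. This proves the second claim. The third follows from Jensen's inequality, $\mathbb E\|P_k\xi\|\le\mathbb E\|\xi\|$. ∎

### A.2 Test functions with prescribed slopes

**Lemma 8.** *Let $B\in\mathcal D_j$ and $4H\le h\le L$. Let $\mathcal R$ be a rectangle centered at $0$, of any orientation, with half-sides $\alpha_1,\alpha_2\in[L^{-3},1]$. There is a Lipschitz function $u$, determined by $W_{j+h}-W_j$ and vanishing outside $B$, such that $\nabla u\in\mathcal R$ a.e. and*
$$\mathbb E\langle W_{j+h}-W_j,u\rangle\ge|B|\big(c\sqrt{h|\mathcal R|}-1/L\big).$$
*In particular, $g(h)\ge c\sqrt h$.*

*Proof.* Rescale so that $B=D$. We first obtain the isotropic bound by Lipschitz truncation, as in [11].

Let $\phi_i$ be the Dirichlet eigenfunctions of $D$ with eigenvalues $\omega_i\le2^h$, and put
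$$v=\sum_i\omega_i^{-1}\langle W,\phi_i\rangle\phi_i .$$
Then $\mathbb E\int|\nabla v|^2\ge ch$ and $\mathbb E\int|\nabla v|^4\le Ch^2$. The truncation lemma [12] gives, for $t>0$, a $t$-Lipschitz function $v_t$ vanishing on $\partial D$ with
$$|\{v_t\ne v\}|\le Ct^{-4}\int|\nabla v|^4 .$$
By Hölder's inequality,
$$\mathbb E\langle W,v_t\rangle=\mathbb E\int\nabla v\cdot\nabla v_t\ge ch-Ch^2/t^2 .$$
For $t$ a large multiple of $\sqrt h$, the 1-Lipschitz function $v_t/t$ has mean pairing at least $c\sqrt h$.

Now cover at least half of $D$ by disjoint rectangles inside $D$, aligned with $\mathcal R$, with sides $2^{-H}/\alpha_1$ and $2^{-H}/\alpha_2$. Transport the construction to each rectangle by an affine map, and multiply it by $2^{-H}$. White noise is affinely invariant up to normalization, so the resulting $u$ satisfies
$$\nabla u\in\mathcal R,\qquad|u|\le2^{-H},\qquad\mathbb E\langle W,u\rangle\ge c\sqrt{h\alpha_1\alpha_2}.$$

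The function $u$ depends on a projection of $W$ of dimension at most $C2^h4^H$. Since $\|u-P_hu\|_{L^2}\le C2^{-h}$, replacing $W$ by $P_hW$ costs at most $C2^{H-h/2}$. Removing $P_0W$ costs at most $2^{-H}$. Finally, replace $u$ by its conditional expectation given $W_h$. ∎

### A.3 Converting room into gain

Let $U$ be concave on the closed unit disc, with $0\le U\le C\sqrt L$, and equal to $-\infty$ outside. Define
$$\Phi(X,U)=\sup_{f\in\mathcal L}\Big[\langle X,f\rangle+\int_DU(\nabla f)\Big].$$
Concavity and the bounds on $U$ imply
$$U\Big(\frac m{1+\eta}\Big)\ge\frac{U(m')}{1+\eta}\qquad\text{if }|m'|\le1\text{ and }|m-m'|\le\eta.\tag{7}$$
With $Q_x$ as in the definition of $S_j$, we also have
$$\int_D\operatorname{avg}_{Q_x}U(\nabla f)\,dx\ge\int_DU(\nabla f)-C2^{-j}\sqrt L.\tag{8}$$

A centered rectangle $\mathcal R$ is *free* for $(f,U,Q)$ if every mean-zero random vector $Y$ with values in $\mathcal R$ satisfies
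$$\mathbb E\,U(m_Q+Y)\ge\operatorname{avg}_QU(\nabla f).$$

**Lemma 9.** *Let $a+H\le j\le a+2H$, and let $h\ge8H$ be moderate. Let $f\in\mathcal L$ be random, and let $\mathcal R_Q$ be free for $(f,U,Q)$ for each $Q\in\mathcal D_j$. Then*
$$\mathbb E\Big[\langle W_a,f\rangle+\int_DU(\nabla f)+c\sqrt h\sum_Q|Q|\,|\mathcal R_Q|^{1/2}\Big]\preceq\mathbb E\,\Phi(W_{a+h},U).$$

*Proof.* The right side depends only on the law of $W_{a+h}$. We may therefore take $W_{a+h}-W_a$ independent of $W_a$, $f$ and the rectangles.

Put $\varphi=S_jf$. On each square $B\subset Q$ of level $j+H$, apply Lemma 8 to $\mathcal R_Q/4$ and to the noise $W_{a+h}-W_{j+H}$. If a half-side is below $L^{-3}$, use the zero function; the loss is within the allowed error. Let $u$ be the sum of these functions.

On each $B$, the gradient $\nabla\varphi$ varies by at most $\eta=C2^{-H}$. Our competitor is $f'=(\varphi+u)/(1+\eta)$.

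For $x\in B$, write $\nabla\varphi(x)=\frac14m_Q+\frac34m'$, where $m'$ is the average of $\nabla f$ on $Q_x\setminus Q$. On $B$, the vector $4\nabla u$ has mean zero and lies in $\mathcal R_Q$. By (7), concavity and freeness,
$$(1+\eta)\operatorname{avg}_BU(\nabla f')\ge\tfrac14\operatorname{avg}_BU(m_Q+4\nabla u)+\tfrac34U(m')\ge\operatorname{avg}_{Q_x}U(\nabla f).$$
In particular, $f'$ is 1-Lipschitz on $D$. Integrate over $x$ and use (8).

For the linear term, $|\varphi+u-f|\le C2^{-j}$, so the mean pairing with $W_a$ changes by at most $C2^{-H}$. Lemma 8 supplies the term with $\sqrt h$. The remaining cross terms have mean zero by independence. ∎

*Proof of Lemma 3.* Take $U=0$ on the disc and $\delta=1-|m_Q|$. The rectangle with half-sides $\delta/2$ along $m_Q$ and $\sqrt\delta/2$ across is free, because
$$(1-\delta/2)^2+\delta/4\le1 .$$
Its area is $\psi(m_Q)^2$, so Lemma 9 applies with $a=k$ and $j=k+H$. ∎

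### A.4 A rectangle that is free for every $U$

Consider the symmetric convex set
$$\mathcal Z_Q=\{\operatorname{avg}_Q\,\chi\,(\nabla f-m_Q):|\chi|\le1\}.$$
Its support function is $\theta\mapsto\operatorname{avg}_Q|\theta\cdot(\nabla f-m_Q)|$. John's theorem gives a possibly degenerate ellipse $\mathcal E$ with $\mathcal E\subset\mathcal Z_Q\subset\sqrt2\,\mathcal E$. Let its semiaxes be $\alpha_1e_1$ and $\alpha_2e_2$, with $\alpha_1\le\alpha_2$.

The rectangle $\mathcal R_Q^*$ with half-sides $\alpha_i/4$ along $e_i$ is free for every $U$. To see this, center and halve the function $\chi$ that represents $\alpha_ie_i$. This gives a mean-zero $\chi'$ with $|\chi'|\le1$ and
$$m_Q\pm\alpha_ie_i/2=\operatorname{avg}_Q(1\pm\chi')\nabla f .$$
By Jensen's inequality, the mean of $U$ at these two points is at least $\operatorname{avg}_QU(\nabla f)$. By concavity, the same bound holds for every mean-zero displacement within that segment. Finally, a mean-zero $Y\in\mathcal R_Q^*$ is the average of the two such displacements $2(Y\cdot e_i)e_i$.

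## Appendix B. Chaining over long rectangles

**Lemma 10.** *Let $k\ge H$, let $d\ge H$ be moderate, and let $f\in\mathcal L$ be random.*

*(a) For $\sigma=W_{k+d}-W_k$,*
$$\mathbb E\langle\sigma,f\rangle\preceq Cd^2\,\mathbb E\sum_{Q\in\mathcal D_{k-H}}|Q|\,|\mathcal R_Q^*|^{1/2}.$$

*(b) For $\sigma=\xi-P_k\xi$, with $k\le K$ and $d=\lceil\log_4N\rceil-k$,*
$$\mathbb E\langle\sigma,f\rangle\preceq Cd^2\,\mathbb E\,s_{k-H}(f).$$

*Proof.* Restrict $\sigma$ to $Q\in\mathcal D_{k-H}$ and rescale $Q$ to a unit square, preserving the pairing per unit area. Then $\sigma$ has zero mass on each dyadic square of side $2^{-H}$. In case (b), its atoms have size $(2n)^{-1/2}$, where $n$ is the mean number of red points in $Q$.

For each shape $(e,\ell)$, take nested grids of cells with side $\ell2^{-j}$ along $e$ and side $2^{-j}/\ell$ across, for $j_0\le j\le j_1$. Choose $2^{j_0}\in[L^3,2L^3)$. Choose $j_1=d+2H$ in case (a), and $4^{j_1}\asymp n$ in case (b). There are $O(d)$ levels and at most $e^{Cd}$ relevant cells.

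Only the squares of side $2^{-H}$ cut by $\partial P$ contribute to $\sigma(P)$. Its variance is therefore at most $C\min(|P|,2^{-H})$. Gaussian tails in case (a), or Bernstein's inequality in case (b), give a random variable $\Xi$ such that
$$|\sigma(P)|\le\Xi\min(|P|,2^{-H})^{1/2}\quad\text{for all cells},\qquad\mathbb E(\Xi-Cd)_+\le e^{-d}.$$
In case (b), the same inequality lets us require $|\sigma|(P)\le\Xi|P|^{1/2}$ on the finest cells.

For $|\alpha|\le1$, let $u=f-\alpha\cdot x$, normalized to vanish at the center of $Q$. Let $u^j$ be its cell averages on grid $j$. Write
$$\langle\sigma,f\rangle=\langle\sigma,\alpha\cdot x\rangle+\langle\sigma,u^{j_0}\rangle+\sum_{j_0\le j<j_1}\langle\sigma,u^{j+1}-u^j\rangle+\langle\sigma,u-u^{j_1}\rangle .$$
The first term is at most $|\langle\sigma,x\rangle|$, whose mean is $O(2^{-H})$. The second is at most $CL^6\,\Xi\,2^{-H/2}$.

The $L^1$ Poincaré inequality on each parent cell bounds each term of the sum by $C\Xi(I+1/L)$, where
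$$I=\int_Q\big(\ell|\partial_eu|+\ell^{-1}|\partial_{e^\perp}u|\big).$$
The error $1/L$ accounts for the parts of cells outside $Q$, which have total area $O(L^{-2})$.

*Case (a).* The last term is at most $CL2^{-j_1}\|\sigma\|_{L^1}$, with mean $O(L2^{-H})$. Choose $\alpha=m_Q$, take $e$ closest to $e_1$, and take $\ell\asymp\min(\sqrt{\alpha_2/\alpha_1},L)$. The support function of $\mathcal Z_Q$ gives
$$I\le C(\sqrt{\alpha_1\alpha_2}+1/L).$$

*Case (b).* Take $e$ closest to the direction of $m_Q$, and put $\alpha=e$ and $\delta'=1-e\cdot m_Q$. Then $\partial_eu\le0$ and $|\partial_{e^\perp}u|^2\le2|\partial_eu|$. Hence
$$I\le\ell\delta'+\sqrt{2\delta'}/\ell\le C(\ell\delta'+\ell^{-3}).$$

For the last term, consider a finest cell $P=[0,a]\times[0,b]$ in the frame $(e,e^\perp)$. For $x\in P$, the Lipschitz condition gives
$$u(2a,t)-\frac{b^2}{2a}\le u(x)\le u(-a,t)+\frac{b^2}{2a},\qquad0\le t\le b .$$
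Averaging over $t$,
$$\operatorname{osc}_Pu\le\frac1b\int_{[-a,2a]\times[0,b]}|\partial_eu|+\frac{b^2}a .$$
Multiply by $\Xi|P|^{1/2}$ and sum over cells. The last term is at most $C\Xi(\ell\delta'+\ell^{-3}+1/L)$. With $\ell\asymp\min\{(1-|m_Q|)^{-1/4},L\}$, we have
$$\ell\delta'+\ell^{-3}\le C(\psi(m_Q)+1/L).$$

In both cases the factors multiplying $\Xi d$ are bounded, so we may replace $\Xi$ by $Cd$ within the allowed error. Sum over $Q$ with weights $|Q|$. ∎

*Proof of Lemma 2.* Among the levels $k=k_0-2Hi$, with $0\le i\le\lceil2\lambda\rceil$, at least one satisfies
$$\mathbb E\,s_{k-H}(f)\le2\,\mathbb E\,s_{k+H}(f)+1/L .$$
Otherwise the mean slack would exceed $2^{2\lambda}/L>1$. Apply Lemma 10(b) at this level, noting that $d\le C(K-k)$. ∎

## Appendix C. Deleting and inserting scales

### C.1 Scales separated by a gap

For $|m|\le1$ define
$$U_J(m)=\mathbb E\sup\big\{\langle W_{H+J}-W_H,u\rangle:\ u|_{\partial D}=0,\ |m+\nabla u|\le1\big\}.$$
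This function is concave, and $0\le U_J\le C\sqrt L$ by Lemma 1.

The next lemma is a homogenization estimate. The uniformly convex theory of [13] does not cover it. We use concentration over coarse profiles instead, in the spirit of Alexander [14].

**Lemma 11.** *For $b\ge3H$ and deterministic $X\in L^1(D)$ of zero mass,*
$$\Big|\,\mathbb E\|X+W_{b+J}-W_b\|-\Phi(X,U_J)\Big|\le L^{-2}\big(\sqrt L+\|X\|+2^{3H-b}\|X\|_{L^1}\big).$$

*Proof.* Write $Z=W_{b+J}-W_b$, $U=U_J$ and $\rho=2^{2H-b}$. Let $B$ range over $\mathcal D_{b-H}$. The noise $Z$ has zero mass on each level-$b$ square. For any union $V$ of such squares, Lemma 1 and scaling give
$$\mathbb E\sup_{f\in\mathcal L}\Big|\int_VZf\Big|\le C|V|\sqrt L.\tag{9}$$

*Lower bound.* Given $f\in\mathcal L$, put $\varphi=S_{b-2H}f$. On each $B$, take the rescaled optimizer $u_B$ defining $U(m_B(\varphi))$. Then
$$\frac{\varphi+\sum_Bu_B}{1+C2^{-H}}$$
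is 1-Lipschitz on $D$, and its numerator is within $C\rho$ of $f$. The mean pairing of the numerator with $Z$ is $\sum_B|B|U(m_B(\varphi))$. Concavity and (8) give the lower bound.

*Upper bound: a deterministic profile.* Modulo constants, $\mathcal L$ restricted to $D$ has a sup-norm net of radius $\rho_1=2^{H/2-b}$ and cardinality at most $\exp(C\rho_1^{-2})$.

For each $\varphi$ in the net, maximize $\langle X+Z,f\rangle$ over the $f\in\mathcal L$ within $\rho_1$ of $\varphi$. Since $\operatorname{Var}\langle Z,f\rangle\le C4^{-b}$, Gaussian concentration makes each maximum subgaussian with parameter $C2^{-b}$. Thus there are a deterministic $\varphi$ and a random $G=G[Z]\in\mathcal L$ with
$$|G-\varphi|\le\rho_1,\qquad\mathbb E\langle X+Z,G\rangle\ge\mathbb E\|X+Z\|-C2^{-H/2}.$$
Extend $G$ and $\varphi$ to the plane by composing with the projection onto $D$. Extend $Z$ by independent copies on the level-$b$ squares.

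*Averaging over translations.* Let $\widetilde G(x)$ be the average of $G[Z(\cdot-z)](x+z)$ over $z\in2^{-b}\mathbb Z^2\cap[-\rho,\rho)^2$. Put $\widetilde\varphi=S_{b-2H}\varphi$. Then $\widetilde G\in\mathcal L$ and $|\widetilde G-\widetilde\varphi|\le C\rho_1$. By stationarity and (9),
$$\mathbb E\langle Z,\widetilde G\rangle\ge\mathbb E\langle Z,G\rangle-C\rho\sqrt L .$$

*Cutting off.* On each $B$, take a cutoff $\chi$ that vanishes on $\partial B$ and equals 1 outside a boundary layer of width $2^{3H/4-b}$. Choose it with $0\le\chi\le1$ and $|\nabla\chi|\le C2^{b-3H/4}$, and set $u_B=\chi(\widetilde G-\widetilde\varphi)$. For $x,y\in B$,
$$|\nabla\widetilde\varphi(x)+\nabla u_B(y)|\le1+\eta,\qquad\eta=C2^{-H/4}.$$
So $u_B/(1+\eta)$ is admissible for every slope $\nabla\widetilde\varphi(x)/(1+\eta)$ with $x\in B$.

The remainder $(1-\chi)(\widetilde G-\widetilde\varphi)$ is $C$-Lipschitz on $B$ and supported in the layer. Using (9) and $\mathbb E\langle Z,\widetilde\varphi\rangle=0$,
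$$\mathbb E\langle Z,\widetilde G\rangle\le(1+\eta)\int_DU\Big(\frac{\nabla\widetilde\varphi}{1+\eta}\Big)+C\eta\sqrt L .$$
Also, $\langle X,G\rangle\le\langle X,\widetilde\varphi\rangle+C\rho\|X\|_{L^1}$. Use $\widetilde\varphi/(1+\eta)$ as a competitor in $\Phi(X,U)$, which is at most $\|X\|+C\sqrt L$. Since $\eta\le CL^{-10}$, the upper bound follows. ∎

### C.2 Proof of Proposition 4

Given an optimizer $f$, the *gain* of a window of levels $(a,b]$ is $\mathbb E\langle W_b-W_a,f\rangle$. By Lemma 1, its absolute value is at most $C\sqrt{b-a}$.

**Deleting scales.** Let $f$ be optimal for $W_{k+h}$. Split the levels into windows of length $h+3H$ and a shorter remainder. There are at least $cL/h$ windows, and their gains sum to at most $C\sqrt L$. Some window $(a,b]$ therefore has gain at most $Ch/\sqrt L$.

Put $J=k+h-b$, and apply Lemma 11 twice, conditionally on $W_a$:
$$\begin{aligned}g(k+h)-Ch/\sqrt L&\le\mathbb E\|W_a+W_{b+J}-W_b\|\\&\preceq\mathbb E\,\Phi(W_a,U_J)\\&\preceq\mathbb E\|W_a+W_k-W_{a+3H}\|\le g(k).\end{aligned}$$
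This proves part 1.

**Inserting scales.** Let $f$ be optimal for $W_k$. Split the levels into $I$ windows of length $3H$, allowing the last to have length up to $6H$. Their gains $\gamma_i$ sum to $g(k)\ge c\sqrt L$, so
$$\sum_{i=2}^{I-1}(4\gamma_i-\gamma_{i-1}-\gamma_{i+1})\ge2g(k)-C\sqrt H\ge c\sqrt L .$$
Choose an $i$ whose summand is at least $c/\sqrt L$. Write the windows $i-1,i,i+1$ together as $(a,b]$, and put $Y=W_{a+6H}-W_{a+3H}$ and $J=k-b$.

Multiply the middle window by 5 and delete its two neighbors. Testing with $f$ and applying Lemma 11 gives
$$g(k)+c/\sqrt L\le\mathbb E\|W_a+5Y+W_k-W_b\|\preceq\mathbb E\,\Phi(W_a+5Y,U_J).$$

Let $f'$ be the maximizer on the right. By Lemma 10(a),
$$\mathbb E\langle5Y,f'\rangle\preceq CH^2\,\mathbb E\sum_{Q\in\mathcal D_{a+2H}}|Q|\,|\mathcal R_Q^*|^{1/2}.$$
These rectangles are free for $U_J$ by Sec. A.4. For large $C_0$, Lemma 9 and then Lemma 11 give
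$$\mathbb E\,\Phi(W_a+5Y,U_J)\preceq\mathbb E\,\Phi(W_{a+h_0},U_J)\preceq g(a+h_0+3H+J)\le g(k+h_0).$$
This proves part 2. ∎

## Appendix D. Why dipoles are matched

We prove Lemma 7, working conditionally on $\mathcal F$. Drop the subscript $q$ from $\delta_q$ and $\tau_q$, and put $\kappa=\beta^{-3}$.

### D.1 Three coupled instances

Let $\mathcal X$ be the sample without the specified pair. Independently, draw $x$ and $z$ uniformly in $q$, and draw $v$ uniformly among the dipole displacements. Put $x'=x+v$.

Since $q$ has side at least $L^{40}$, the point $x$ is at distance at least $L^2$ from $\partial q$ with probability $1-o(1)$. We restrict to this event. The law of $(x,x')$ is within $o(1)$ of that of a dipole in total variation.

Add a red and a blue point to $\mathcal X$ in three ways:

| Instance | Red point | Blue point |
|---|---|---|
| 0 | $x$ | $x'$ |
| 1 | $x$ | $z$ |
| 2 | $z$ | $x'$ |

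All three have the same $\varphi$ and the same penalty rule. On our event, the laws of instances 1 and 2 are dominated by the conditional law of the sample.

Let $b_1$ be the partner of $x$ in instance 1, and $r_2$ the partner of $x'$ in instance 2. By exchangeability and Markov's inequality, both edges have reduced length at most $\beta\ell^{-3}$, except with probability $C\Lambda_q\ell^3/(\beta|q|)$.

Within one side length of $q$, we have $|\nabla\varphi-m_q|\le C2^{-H}\ll\delta$. There, a segment at angle $\theta$ to $e$ has reduced length at least $c(\delta+\theta^2)$ per unit length. Reduced length is additive and nonnegative along a segment. Hence both $w=b_1-x$ and $w=x'-r_2$ satisfy
$$|w|(\delta+\theta^2)\le C\beta\ell^{-3},\qquad|w|\le C\beta\ell,\qquad|w_1|,|w_2|\le C\beta.\tag{10}$$

In coordinates centered at $x$, the following conditions hold except with probability $C/\beta+o(1)$.

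1. The point $z$ lies outside $[-\beta^2,\beta^2]^2$.
2. No point of $\mathcal X$ lies in $[-\kappa,\kappa]\times[-\beta^2,\beta^2]$.
3. Any two points of $\mathcal X$ in $[-\beta^2,\beta^2]^2$ form with $x$ a triangle of area at least $\beta^{-5}$.

Indeed, the points have total density at most 4. The rectangle in condition 2 has area $4/\beta$. The mean number of pairs violating condition 3 is at most
$$C\beta^{-3}\int_{[-\beta^2,\beta^2]^2}|y|^{-1}dy\le C/\beta .$$

Under these conditions, $b_1,r_2\in\mathcal X$, and both vectors in (10) have length at least $\kappa\ell/2$. Their angles with $e$ are therefore at most $C\vartheta$, where $\vartheta=\beta^2\ell^{-2}$. It remains to show that the dipole is then used in instance 0.

### D.2 Exchange inequalities

Suppose instead that instance 0 matches $x$ to $b$ and $r$ to $x'$, with $r,b\in\mathcal X$. Let $c'$ be the penalized edge cost. Let $V$ be the optimal penalized cost of $\mathcal X$, and $V(r,b)$ that of $\mathcal X\setminus\{r,b\}$. Optimality gives
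$$c'(x,b)+c'(r,x')+V(r,b)\le c'(x,x')+V.\tag{11}$$

Let $r'$ be the partner of $z$ in instance 1. Then
$$c'(x,b_1)+V(r',b_1)\le c'(x,b)+V(r',b).$$
We also have
$$V+V(r',b)\le V(r,b)+V(r',b_1)+c'(r,b_1).$$
To see this, superpose the two assignments and the edge on the right. All degrees equal 2, except that $r'$ and $b$ have degree 1. This bipartite multigraph splits into assignments of $\mathcal X$ and of $\mathcal X\setminus\{r',b\}$.

Adding the last three inequalities gives
$$c'(x,b^*)+c'(r^*,x')\le c'(x,x')+c'(r^*,b^*)$$
for $(r^*,b^*)=(r,b_1)$. Instance 2 gives the same for $(r_2,b)$. For $(r,b)$, it follows from (11) and $V\le V(r,b)+c'(r,b)$.

None of these three pairs is a dipole of another square. In that case the left side would be at least $L^2$, while the right side would be $O(\sqrt L)$. So for all three pairs,
$$|x-b^*|+|r^*-x'|\le|v|+|r^*-b^*|+2\tau.\tag{12}$$

### D.3 Three points on a line

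Define the detour
$$\Delta(y,y',y'')=|y'-y|+|y''-y'|-|y''-y| .$$
By the cosine law, it is comparable to $\min(|y'-y|,|y''-y'|)\,\theta^2$, where $\theta$ is the turning angle at $y'$.

The vector $v$ has length at most $3\varepsilon\ell$, and its angle with $e$ is at most $\ell^{-2}$. Consider a point at distance at least $\kappa\ell/2$, whose direction is within $C\vartheta$ of $\pm e$. By the sine law, moving the viewpoint between $x$ and $x'$ changes this direction by at most $C\varepsilon\vartheta/\kappa$.

From (12) for $(r,b_1)$,
$$\Delta(r,x',b_1)\le\Delta(x,x',b_1)+2\tau\le C\varepsilon\beta^4\ell^{-3}.$$
If $|x'-r|\le\kappa\ell/2$, the component of $x'-r$ across $e$ is at most
$$C\sqrt{\kappa\ell\cdot\varepsilon\beta^4\ell^{-3}}+C\kappa\ell\vartheta\le1/\ell .$$
This contradicts condition 2. Thus $|x'-r|>\kappa\ell/2$, and the angle between $x'-r$ and $b_1-x'$ is at most
$$C\sqrt{\varepsilon\beta^7}\,\ell^{-2}\le\vartheta':=\beta^{-8}\ell^{-2}.$$

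Symmetrically, (12) for $(r_2,b)$ gives $|b-x|>\kappa\ell/2$, and an angle at most $\vartheta'$ between $x-r_2$ and $b-x$. In particular, $b-x$ is within $C\vartheta$ of $e$. Then (12) for $(r,b)$ bounds $\Delta(r,x',b)$ in the same way, so the angle between $x'-r$ and $b-x'$ is at most $\vartheta'$.

Consecutive directions in the list
$$x-r_2,\quad b-x,\quad b-x',\quad x'-r,\quad b_1-x',\quad b_1-x$$
therefore differ by at most $\vartheta'$. By (10), the triangle $r_2,x,b_1$ has area at most
$$C\beta^2\ell^2\vartheta'=C\beta^{-6}<\beta^{-5}.$$
This contradicts condition 3, so the dipole is used. Since $C/\beta+o(1)\le1/4$, Lemma 7 follows. ∎
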